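\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Cayley}{Cayley}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Locally relatively quasiconvex groups with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relatively hyperbolic group is locally relatively quasiconvex if each of its
finitely generated subgroups is relatively quasiconvex. We show that this
condition is compatible with Kazhdan's property~(T): there is an infinite,
finitely presented Kazhdan group that is hyperbolic relative to proper
subgroups and is locally relatively quasiconvex.

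We also construct a finitely generated, torsion-free, SQ-universal Kazhdan
group in which every finitely generated subgroup is undistorted and any two
finitely generated subgroups have finitely generated intersection.
\end{abstract}

\maketitle

\section{Introduction}

Quasiconvexity is the condition under which a subgroup of a hyperbolic group
inherits the geometry of the ambient group. Building on work of Dahmani and
Osin \cite{Dahmani,Osin06}, Hruska developed the corresponding theory for
relatively hyperbolic groups \cite{Hruska}. He proved that relatively
quasiconvex subgroups are relatively hyperbolic, that they are closed under
finite intersections, and that their distortion is controlled by their
parabolic subgroups.

These theorems are most powerful when the ambient group is \emph{locally
relatively quasiconvex}, meaning that all of its finitely generated subgroups
are relatively quasiconvex. One would like to know which groups have this
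property.

\subsection{Local relative quasiconvexity and property (T)}
Free groups and hyperbolic surface groups are the classical examples. Dahmani
added the limit groups \cite{Dahmani}, and Bigdely--Wise gave a combination
theorem \cite{BigdelyWise}. Many more examples come from the perimeter method
of McCammond--Wise \cite{McCammondWise} and from the work of
Mart\'{\i}nez-Pedroza--Wise on small cancellation complexes and negative
sectional curvature \cite{MPWLocal,MPWSectional}.

These groups are either assembled from splittings or satisfy a counting
condition saying that $2$--cells are scarce. A group with property~(T) does not
split, and the spectral criteria for~(T) require $2$--cells to be abundant. The
examples thus suggest that local relative quasiconvexity should exclude
property~(T), apart from finite groups and the trivial case of a group that is
hyperbolic relative to itself. We show that it does not.

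\begin{thm}\label{thm:FP}
There is a finitely presented group $G$, hyperbolic relative to a nonempty
finite collection $\PP$ of infinite proper subgroups, such that
\begin{enumerate}
\item $G$ has property \textup{(T)}, and
\item every finitely generated subgroup of $G$ is relatively quasiconvex in
$(G,\PP)$.
\end{enumerate}
\end{thm}

We know of no earlier example, even without finite presentability. Since
Kazhdan groups have no codimension-one subgroups \cite{NibloRoller}, the theorem
shows in particular that local relative quasiconvexity does not force a
nontrivial action on a CAT(0) cube complex.

Relative quasiconvexity says nothing about the subgroups of a peripheral group.
With a different choice of peripheral subgroups we control those too, and the
conclusions no longer refer to a peripheral structure.

\begin{thm}\label{thm:Howson}
There is a finitely generated, torsion-free group $G$ with property
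\textup{(T)}, hyperbolic relative to a nonempty finite collection of infinite
proper subgroups, such that
\begin{enumerate}
\item every finitely generated subgroup of $G$ is undistorted, and
\item the intersection of any two finitely generated subgroups of $G$ is
finitely generated.
\end{enumerate}
\end{thm}

Ol'shanskii's Tarski monster quotients of hyperbolic Kazhdan groups
\cite{Olshanskii} satisfy (2) because they have almost no subgroups. By
contrast, the group of Theorem~\ref{thm:Howson} contains nonabelian free
subgroups and is SQ-universal \cite{AMO}.

\subsection{Sparse groups}
Both groups act on CAT($-1$) triangle complexes in which some vertices have
infinite links. A spectral proof of property~(T) needs these links to be good
expanders. A proof of quasiconvexity in the manner of McCammond--Wise needs
their finite subgraphs to be nearly forests, and needs the same of their
quotients by subgroups of the vertex group. A finite link of large degree cannot
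meet both demands, but an infinite one can.

We call a group \emph{sparse} if it is generated by the loops of any Stallings
graph that branches frequently (Definition~\ref{def:Sparse}). Finite subgraphs
of the Schreier graph of any proper subgroup are then nearly forests. The
central step is to construct arbitrarily sparse groups with a fixed number of
generators and a fixed, large spectral gap.

\subsection{Summary of the sections}
Section~\ref{sec:Sparse} introduces sparse groups. In Section~\ref{sec:Gap} we
build a recursively presented sparse group with a spectral gap, and in
Section~\ref{sec:Cyclic} one whose proper finitely generated subgroups are
cyclic. Section~\ref{sec:Cyclic} is needed only for Theorem~\ref{thm:Howson}.
Section~\ref{sec:Group} defines the relatively hyperbolic group and proves
property~(T). Section~\ref{sec:QC} proves local relative quasiconvexity, and
Section~\ref{sec:Applications} deduces the two theorems.

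\subsection{Remark}
We do not decide whether an infinite word hyperbolic Kazhdan group can be
locally quasiconvex. Such a group would be finitely presented and would also
satisfy conclusions (1) and (2) of Theorem~\ref{thm:Howson}. We obtain these
features in two separate examples, and infinite peripheral subgroups are
essential to both constructions.

\section{Branched graphs and sparse groups}\label{sec:Sparse}

Graphs may have loops and multiple edges. A path is \emph{reduced} if it does
not backtrack. The \emph{core} of a finite graph $C$ is its largest subgraph
with all degrees at least two. The \emph{reduced rank} $\beta(C)$ is the sum of
$\max\{\operatorname{rank}\pi_1C'-1,0\}$ over the components $C'$ of $C$. Thus
$\abs{E(C)}-\abs{V(C)}\le\beta(C)$. Deleting an edge lowers $\beta$ by $0$ or
$1$. It lowers $\beta$ by $1$ if the edge lies in the core of a component of rank
at least two.

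\begin{defn}
Let $\ell\ge2$. A finite connected graph is \emph{$\ell$--branched} if it equals
its core, has rank at least two, and every reduced path of length $\ell$ has an
interior vertex of degree at least three.
\end{defn}

\begin{lem}\label{lem:Arcs}
Let $C$ be a finite graph.
\begin{enumerate}
\item If $C$ is $\ell$--branched, then $\abs{E(C)}\le3\ell\beta(C)$.
\item If $C$ has no $\ell$--branched subgraph, then it contains $\beta(C)$
edge-disjoint reduced paths of length $\ell$ among which no vertex occurs twice
as an interior vertex. In particular $\beta(C)\le\abs{E(C)}/\ell$ and
$\abs{E(C)}\le2\abs{V(C)}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), suppressing the vertices of degree two leaves at most $3\beta(C)$
edges. For (2), suppose $\beta(C)>0$ and let $C'$ be the core of a component of
rank at least two. It contains a reduced path of length $\ell$ whose interior
vertices have degree two in $C'$. Replace the component by $C'$ with the edges
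and interior vertices of this path removed. This lowers $\beta$ by one, and we
continue by induction. The final inequality holds because
$\beta(C)\le\abs{V(C)}$.
\end{proof}

Throughout the paper we fix $d=2^{200000}$. Let $F$ be a free group with basis
$s_1,\dots,s_{d/2}$, and let $S$ be the set of these elements and their inverses.
A \emph{labelled graph} is a graph with an immersion to the rose of $F$. In such
a graph a path is determined by its label and its initial vertex. For a quotient
$Q$ of $F$, we regard $\Cayley(Q)$ as a cover of the rose.

\begin{defn}[Sparse group]\label{def:Sparse}
A nontrivial quotient $P$ of $F$ is \emph{$\ell$--sparse} if $\pi_1C$ maps onto
$P$ for every $\ell$--branched labelled graph $C$.
\end{defn}

The choice of basepoint in $C$ does not matter.

\begin{lem}\label{lem:Girth}
An $\ell$--sparse group $P$ has no proper subgroup of finite index, and so is
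infinite. The girth of $\Cayley(P)$ is at least $(\ell-1)/2$.
\end{lem}

\begin{proof}
A finite cover of the rose is $\ell$--branched, which gives the first claim.
Given a circuit of length $g$ in $\Cayley(P)$, add an edge that starts on the
circuit and does not belong to it. Then add a translate of the circuit through
the other end of that edge. The result has rank at least two, has at most $2g+1$
edges, and has no $\ell$--branched subgraph. Lemma~\ref{lem:Arcs} gives
$2g+1\ge\ell$.
\end{proof}

\begin{defn}[Spectral gap]
Let $\mu$ be the uniform probability measure on $S$. A quotient $P$ of $F$
\emph{has a spectral gap} if $\norm{\pi(\mu)}\le1/4$ for every unitary
representation $\pi$ of $P$ without nonzero invariant vectors.
\end{defn}

For a labelled graph $\Theta$, let $G(\Theta)$ be the quotient of $F$ by the
labels of all closed paths. We use the following case of graphical small
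cancellation theory, which is due to Gromov and Ollivier
\cite{Gromov03,Ollivier} and in this generality to Gruber \cite{Gruber}.

\begin{thm}[\cite{Gruber}]\label{thm:Graphical}
Let $\Theta$ be a labelled graph with finite components. Suppose that whenever
two distinct reduced paths have the same label, each is shorter than a tenth of
the girth of its component. Then $G(\Theta)$ is torsion-free, and each component
of $\Theta$ embeds in its Cayley graph. If $\Theta$ is finite, then $G(\Theta)$ is
word hyperbolic.
\end{thm}

\section{A sparse group with a spectral gap}\label{sec:Gap}

Following Gromov and Ollivier--Wise \cite{Gromov03,OllivierWise}, we obtain the
spectral gap from a randomly labelled expander. We also need long unbranched
paths. Subdividing edges would weaken the gap, so we compensate by replacing
each vertex with a large tree.

\begin{prop}\label{prop:Theta}
For each $\ell$ there is a finite connected labelled graph $\Theta_0$, of girth
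$g_0\ge1000\ell$, with the following properties.
\begin{enumerate}
\item Distinct reduced paths of length at least $g_0/100$ have distinct labels.
\item Every reduced path of length at least $g_0/100$ has a subpath of length
$10\ell$ all of whose vertices have degree two.
\item Every quotient of $G(\Theta_0)$ with no subgroup of index two has a
spectral gap.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a large prime $p\equiv1\pmod4$ and put $k=p+1$. Let $R$ be least such that
$(d-1)^R\ge k$, so that $d^{R/2}\le k\le d^R$. Put $M=10^4R$ and $n=M+2R$. We may
assume $M\ge10\ell$. By \cite{LPS} there are connected $k$--regular graphs $\Xi$,
with an arbitrarily large number $v$ of vertices and girth at least
$\frac23\log_pv$, whose Markov operator $A$ has all eigenvalues other than $1$ at
most $2/\sqrt k$. We will let $v\to\infty$ with $p$ fixed.

Independently at each vertex of $\Xi$, choose a uniformly random injection from
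the $k$ half-edges to the reduced words of length $R$. Replace the vertex by the
subtree of $\Cayley(F)$ spanned by these words and the root $1$. For each edge of
$\Xi$, join the two corresponding leaves by a path of length $M$, called a
\emph{middle}. Label the middles independently and uniformly, subject to the
result being a labelled graph. This is $\Theta_0$. Its girth satisfies
\[
  g_0\ge\tfrac23M\log_pv\ge6000\log_dv.
\]
Every reduced path of length $2n$ contains a middle, so (2) holds for large $v$.

\emph{Proof of \textup{(1)}.}
Condition on the injections, and let $t=\lceil30\log_dv\rceil<g_0/100$. Reduced
paths of length $t$ are embedded. Such a path has at most
$2R(t/M+2)\le t/1000$ edges outside the middles. An edge in a middle is
determined by its predecessor, so there are at most $nkv\,d^{t/1000}$ such paths.

Consider two distinct ones, $e_1\cdots e_t$ and $e'_1\cdots e'_t$. They can have
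the same label only if $e_i$ and $e'_i$ are different unoriented edges for all
$i$. For at least $t/2$ indices both edges lie in middles. Each pair
$\{e_i,e'_i\}$ meets at most two others, so at least $t/6$ of these pairs are
disjoint. Given all other labels, the label of an edge in a middle is uniform on
at least $d-2$ letters. Hence the two paths have the same label with probability
at most $(d-2)^{-t/6}$. The probability that (1) fails is therefore at most
\[
  (nkv)^2d^{t/500}(d-2)^{-t/6}\le(nkv)^2d^{-t/10}\le(nk)^2/v.
\]

\emph{Proof of \textup{(3)}.}
Let $\nu$ be the uniform measure on reduced words of length $n$. Each oriented
edge $e$ of $\Xi$ determines such a word $w_e$, read from root to root. The
numbers of middles compatible with different choices of the two ends differ by
at most one. So the law of $w_e$ lies between $(1-1/k)\nu$ and $(1+1/k)\nu$.

Call a pair $(w,w')$ \emph{bad} if $w^{-1}$ and $w'$ have the same first $R$
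letters. If $ef$ is a reduced path in $\Xi$ and $(w,w')$ is not bad, then
$(w_e,w_f)=(w,w')$ with probability at least $(1-1/k)^2\nu(w)\nu(w')$. Each of
these random variables is independent of all but boundedly many of the others.
By Chebyshev's inequality, the following hold with probability tending to one.
\begin{itemize}
\item The empirical law of $w_e$ over all oriented edges is at most
$(1+2/k)\nu$.
\item The empirical law of $(w_e,w_f)$ over all paths $ef$, reduced or not, is at
least $(1-4/k)\,\nu\otimes\nu$ on the pairs that are not bad.
\end{itemize}
Fix an outcome satisfying these conditions and (1).

Let $P$ be a quotient as in (3), and let $\pi$ be a unitary representation of $P$
without nonzero invariant vectors. Put $T=\pi(\nu)$. For a vector $\xi$ and
$j=1,2$, the mean of $\norm{\pi(w)\xi-\xi}^2$ under $\nu^{*j}$ is
$a_j=2\langle(1-T^j)\xi,\xi\rangle$. Both marginals of the restriction of
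$\nu\otimes\nu$ to the bad pairs are at most $\nu/k$. So the bad pairs contribute
at most $4a_1/k$ to $a_2$.

Map $\Theta_0$ to $\Cayley(P)$. Let $g_x$ be the image of the root at a vertex
$x$ of $\Xi$, and consider the function $x\mapsto\pi(g_x)\xi$. Applying
$1-A^2\le(1+2/\sqrt k)(1-A)$ to it gives
\[
  (1-4/k)(a_2-4a_1/k)\le(1+2/\sqrt k)(1+2/k)\,a_1.
\]
As $k$ is large, $a_2\le(1+3/\sqrt k)a_1$. Thus $(1-T)(3/\sqrt k-T)\ge0$, and the
spectrum of $T$ lies in $[-1,3/\sqrt k]\cup\{1\}$. If $1$ were in the spectrum it
would be an eigenvalue. This is impossible, because the words of length $n$
generate a subgroup of index two in $F$ and hence generate $P$. So
$T\le3/\sqrt k\le3\cdot2^{-50000R}$.

Finally $T=q_n(\pi(\mu))$, where $q_0=1$, $q_1=x$ and
$(d-1)q_{j+1}=dxq_j-q_{j-1}$. By induction $q_{j+1}(x)\ge q_j(x)/8$ for
$x\ge1/4$. Since $q_n$ is even, $q_n(x)\ge8^{-n}=2^{-30006R}$ whenever
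$\abs x\ge1/4$. No such $x$ can lie in the spectrum of $\pi(\mu)$.
\end{proof}

We now add relations making each branched graph generate the group. The point is
that a path in a branched graph has enough choices to turn away from all the
earlier relators.

\begin{prop}\label{prop:Recursive}
For each $\ell$, the group $G(\Theta_0)$ of Proposition~\ref{prop:Theta} has a
recursively presented, $\ell$--sparse quotient. This quotient has a spectral gap.
\end{prop}

\begin{proof}
Enumerate the $\ell$--branched labelled graphs effectively as $C_1,C_2,\dots$. For
each $j\ge1$ we construct a finite disjoint union of labelled circuits $\Theta_j$,
of girth $g_j\ge2g_{j-1}$, such that:
\begin{enumerate}
\item[(a)] distinct reduced paths in $\Theta_j$ of length at least $g_j/100$ have
distinct labels;
\item[(b)] for $i<j$, no reduced word of length at least $g_i/10$ can be read in
both $\Theta_i$ and $\Theta_j$;
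\item[(c)] the circuits are labelled by the cyclic reductions of the words
$w_as_a^{-1}$, where $w_1,\dots,w_{d/2}$ label loops at one vertex of $C_j$.
\end{enumerate}
Given this, put $P=G(\bigsqcup_{j\ge0}\Theta_j)$. It is nontrivial by
Theorem~\ref{thm:Graphical}, and so is $\ell$--sparse by (c). It has a spectral
gap by Lemma~\ref{lem:Girth} and Proposition~\ref{prop:Theta}(3). Each $\Theta_j$
can be found by exhaustive search, so $P$ is recursively presented.

Suppose $\Theta_0,\dots,\Theta_{j-1}$ have been chosen. We build a random reduced
path in $C_j$, numbering its visits to vertices of degree at least three
$1,2,3,\dots$. Consecutive visits are less than $\ell$ apart, and each visit
offers at least two continuations. At odd visits choose one uniformly at random.

For $0\le i<j$, reserve for $\Theta_i$ the visits numbered by odd multiples of
$2^{i+1}$. At such a visit, check whether the last $\lceil g_i/100\rceil$ letters
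label a path in $\Theta_i$ ending at a vertex of degree two. If so, that path is
unique, and we continue with a letter that does not extend it in $\Theta_i$. In
all other cases continue by some fixed rule.

Let $w$ be the word read along the path. The visits reserved for $\Theta_i$ are
less than $2^{i+2}\ell$ apart. This is $4\ell$ for $i=0$, and it is always at most
$g_i/250$. Using Proposition~\ref{prop:Theta}(2) when $i=0$, we conclude that
\begin{equation}\label{eq:Avoid}
  \text{no subword of $w$ of length at least $g_i/25$ can be read in $\Theta_i$.}
\end{equation}

Take $m$ large, stop the path at length $d\abs{V(C_j)}m$, and put
$t=\lceil\sqrt m\,\rceil$. Consider two different positions for a subword of
length $t$. If the later subword is to equal the earlier one or its inverse, then
each of its letters is prescribed by the past. (A reduced word cannot overlap its
own inverse.) This has probability at most $2^{1-t/(2\ell)}$. There are $O(m^2)$
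pairs of positions, so for large $m$ we can fix an outcome with no such
repetition.

Some vertex is visited at more than $d/2$ of the times $0,m,2m,\dots$. This gives
consecutive subwords $w_1,\dots,w_{d/2}$ of length at least $m$ labelling loops at
that vertex. Define $\Theta_j$ by (c). If $w_as_a^{-1}$ is not cyclically reduced,
its cyclic reduction is a subword of $w_a$ of length at least $m-2t-1$. Thus
$g_j\ge m/2$, and each circuit consists of a subword of $w$ and at most one more
letter. For large $m$, a failure of (a) would give a repetition of length $t$, and
a failure of (b) would contradict \eqref{eq:Avoid}.
\end{proof}

\section{Sparse groups with cyclic subgroups}\label{sec:Cyclic}

This section is devoted to the following variant of
Proposition~\ref{prop:Recursive}.

\begin{prop}\label{prop:Cyclic}
For each $\ell$ there is a torsion-free, $\ell$--sparse group with a spectral gap
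in which every proper finitely generated subgroup is cyclic and undistorted.
\end{prop}

We follow Ol'shanskii's construction of Tarski monsters while keeping track of
one additional quantity. For a quotient $Q$ of $F$, let $\kappa(Q)$ be the supremum
of $\beta(C)/\abs{E(C)}$ over all finite labelled graphs $C$ whose closed paths
are trivial in $Q$. We need small cancellation theory over hyperbolic groups in
the following form.

\begin{thm}[\cite{Olshanskii}]\label{thm:Olshanskii}
Let $Q$ be a torsion-free hyperbolic quotient of $F$, let $K\le Q$ be noncyclic,
and let $\mathcal E\subset Q$ be finite. There are finite sets of words
$\mathcal W,\mathcal X$ and a constant $c$ with the following properties. No
nonzero power of a word of $\mathcal W$ is conjugate in $Q$ to a power of an
element of $\mathcal E$. For every $\rho$ there is a quotient $\bar Q$ of $Q$ by
finitely many relators of the form $X_0W^mX_1W^m\cdots X_rW^m$, with
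$W\in\mathcal W$, $X_i\in\mathcal X$ and $m\ge\rho$, such that:
\begin{enumerate}
\item $\bar Q$ is noncyclic, torsion-free and hyperbolic, and $K$ maps onto it.
\item Every geodesic of $\Cayley(Q)$ joining distinct vertices with the same image
in $\bar Q$ has a subsegment $I$ whose endpoints have images at distance at most
$\abs I-\rho$. Moreover $I$ is at Hausdorff distance at most $c$ from a
$(c,c)$--quasigeodesic labelled by a cyclic subword of a relator or its inverse.
\end{enumerate}
\end{thm}

These are the quotients constructed in the proof of
\cite[Theorem~2]{Olshanskii}, with $\mathcal W$ chosen by Lemma~3.8 of that paper;
see also \cite{Minasyan}. Assertion (2) is the Greendlinger lemma
\cite[Lemma~6.6]{Olshanskii}. Indeed, that lemma gives a subsegment $I$ following
all but a small fraction of a relator. The fraction can be made small compared
with the multiplicative quasigeodesic constant of the relators, and then the rest
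of the relator is a shortcut for $I$.

\begin{lem}\label{lem:Kappa}
Let $\epsilon>0$. If $\rho$ is large enough in Theorem~\ref{thm:Olshanskii}, then
$\kappa(\bar Q)\le\kappa(Q)+\epsilon$, and all powers of the elements of
$\mathcal E$ have the same word length in $\bar Q$ as in $Q$.
\end{lem}

The proof adapts the usual argument that hyperbolic graphs have property~A
\cite[Section~5.3]{BrownOzawa}. The issue is to make it uniform in $\rho$,
although the hyperbolicity constant of $\bar Q$ is not.

\begin{proof}
Suppose triangles in $\Cayley(Q)$ are $\delta$--thin. Fix a large integer $n$, and
take $\rho$ much larger than $n$. Implied constants are independent of $n$ and
$\rho$.

Let $C$ be a finite labelled graph mapping to $\Cayley(\bar Q)$. Choose a vertex
$o$ at distance at least $14n$ from its image, and write $\abs x=\dist(o,x)$. Let
$x$ be a vertex of the image, let $3n\le\abs x-h<4n$, and let $0\le k\le n$. Define
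$\Phi_h(x,k)$ to be the set of vertices $z$ with $\abs z=h$ lying on a geodesic
from $o$ to a vertex within distance $k$ of $x$. We claim that
\begin{equation}\label{eq:Routes}
  \abs{\Phi_h(x,n)}=O(n^4).
\end{equation}

Fix a lift $\tilde x\in Q$ of $x$. Let $\mathcal Y$ be the set of lifts $y$ of $o$
with $\dist(\tilde x,y)\le\abs x+2n$. Lifting the paths in the definition of
$\Phi_h(x,n)$, we see that each of its points has a lift within $\delta$ of the
initial segment of length $7n$ of some geodesic $[\tilde x,y]$, with
$y\in\mathcal Y$. It suffices to bound the size of the union of these segments.

Fix $y_0\in\mathcal Y$, with initial segment $J_0$. If the Gromov product
$(y|y_0)_{\tilde x}$ is at least $7n$, the initial segment for $y$ is within
$\delta$ of $J_0$. Otherwise let $u\in[y_0,y]$ be the internal point of the
triangle $\tilde xy_0y$, and let $J$ be the initial segment of $[u,y]$ of length
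$7n$. Then $u$ is within $\delta$ of $J_0$, and the initial segment for $y$ is
within $\delta$ of $J_0\cup J$.

By the definition of $\mathcal Y$, passing to $\bar Q$ lowers the distance between
the ends of any subsegment of $[u,y]$ or $[u,y_0]$ by at most $2n+O(1)$. Let
$I\subseteq[y_0,y]$ be given by Theorem~\ref{thm:Olshanskii}(2). If $I$ did not
contain $J$, it would lie in $[u,y]$ or in $[y_0,u]\cup J$. The distance between
its ends would then drop by at most $16n+O(1)<\rho$. So $J\subseteq I$.

Hence $J$ lies boundedly close to a path of length $O(n)$ that starts boundedly
close to $J_0$ and is labelled by a cyclic subword of a relator or its inverse.
Since $m$ is much larger than $n$, there are $O(n^2)$ such labels. There are
$O(n)$ starting points, and \eqref{eq:Routes} follows.

Now choose, independently and uniformly, a residue modulo $n$, an integer
$k\in[1,n-1]$, and a weight in $[0,1]$ for each element of $\bar Q$. Let $h(x)$ be
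the integer with the chosen residue such that $3n\le\abs x-h(x)<4n$. The
\emph{marker} of $x$ is the point of least weight in $\Phi_{h(x)}(x,k)$.

Suppose $x$ and $x'$ are adjacent. Then $h(x)\ne h(x')$ with probability at most
$1/n$. If both equal $h$, then $\Phi_h(x,k)$ and $\Phi_h(x',k)$ both lie between
$\Phi_h(x,k-1)$ and $\Phi_h(x,k+1)$. In that case the markers differ with
probability at most
\[
  \frac1{n-1}\sum_{k=1}^{n-1}
  \log\frac{\abs{\Phi_h(x,k+1)}}{\abs{\Phi_h(x,k-1)}}
  =O\Bigl(\frac{\log n}{n}\Bigr).
\]
For large $n$ there is thus an outcome in which at most $\epsilon\abs{E(C)}$ edges
of $C$ have ends with different markers. Delete these edges. Each remaining
component maps into a ball of radius $7n$. Such a ball lifts to $\Cayley(Q)$,
since by Theorem~\ref{thm:Olshanskii}(2) nontrivial elements of the kernel have
length at least $\rho$. Therefore $\beta(C)\le(\kappa(Q)+\epsilon)\abs{E(C)}$.

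For the last assertion, suppose $g\in\mathcal E$ and $g^i$ is shorter in $\bar Q$
than in $Q$. Let $y\in Q$ be a shortest element with the same image, and let
$I\subseteq[g^i,y]$ be given by Theorem~\ref{thm:Olshanskii}(2). The geodesic
$[1,y]$ maps isometrically to $\Cayley(\bar Q)$. So a part of $I$ of length at
least $\rho/2-O(1)$ lies within $\delta$ of $[1,g^i]$. Then a path labelled by a
high power of some $W\in\mathcal W$ stays boundedly close to $\langle g\rangle$.
For large $\rho$, the pigeonhole principle makes a nonzero power of $W$ conjugate
to a power of $g$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cyclic}]
Let $Q_0=G(\Theta_0)$, where $\Theta_0$ is constructed for the parameter $10\ell$.
This group is torsion-free and hyperbolic by Theorem~\ref{thm:Graphical}. It has a
$10\ell$--sparse quotient by Proposition~\ref{prop:Recursive}. So it is noncyclic,
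and $\kappa(Q_0)\le1/(10\ell)$ by Lemma~\ref{lem:Arcs}(2).

Enumerate the pairs of elements of $F$ as $(a_j,b_j)$, for $j\ge1$. If
$K=\langle a_j,b_j\rangle$ is cyclic in $Q_{j-1}$, put $Q_j=Q_{j-1}$. Otherwise
let $Q_j$ be a quotient as in Lemma~\ref{lem:Kappa}, for this $K$, for
$\mathcal E=\{a_1,\dots,a_j\}$ and for $\epsilon=2^{-j}/(10\ell)$.

The direct limit $P$ is nontrivial and torsion-free. Each of its $2$--generated
subgroups is cyclic or equal to $P$, so each proper finitely generated subgroup is
cyclic. The powers of $a_j$ have the same lengths in $P$ as in $Q_{j-1}$, so
cyclic subgroups are undistorted. If the closed paths of a finite graph are
trivial in $P$, they are trivial in some $Q_j$. Thus $\kappa(P)\le1/(5\ell)$.

Suppose $C$ is an $\ell$--branched labelled graph and $\pi_1C$ does not map onto
$P$. We claim that $\beta(C)\le\kappa(P)\abs{E(C)}$. This is clear if the image is
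trivial. Otherwise the image is infinite cyclic, and the kernel defines an
infinite cyclic cover of $C$ whose closed paths are trivial in $P$. The union of
$i$ consecutive translates of a fundamental domain has $i\abs{E(C)}$ edges and at
most $i\abs{V(C)}+O(1)$ vertices. Letting $i\to\infty$ proves the claim, which
contradicts Lemma~\ref{lem:Arcs}(1). So $P$ is $\ell$--sparse. It has a spectral
gap by Lemma~\ref{lem:Girth} and Proposition~\ref{prop:Theta}(3).
\end{proof}

\section{The relatively hyperbolic group}\label{sec:Group}

Put $N=d^3/128$ and $\ell=2N$. In this section and the next we prove the following
general statement.

\begin{thm}\label{thm:General}
Let $P$ be an $\ell$--sparse group with a spectral gap. Let $U$ be a group
containing $P$ and generated by $P$ and two elements $u_1,u_2$. Then there is a
finitely generated group $G$ with property \textup{(T)} that is hyperbolic
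relative to $3d$ proper subgroups isomorphic to $U$ and is locally relatively
quasiconvex. If $U$ is finitely presented, or torsion-free, then so is $G$.
\end{thm}

\subsection{The construction}
Let $\Pi$ be the plane over the field with $d$ elements. By a \emph{line} we mean
one of the $3d$ lines that are horizontal, vertical, or of slope one. Let $\Delta$
be the graph with two vertices $0,1$ and an edge from $0$ to $1$ for each
$x\in\Pi$. For a line $B$, let $\Delta_B$ be the subgraph formed by the edges in
$B$. A choice of bijection $B\to S$ makes $\Delta_B$ a labelled graph, in fact a
double cover of the rose. By Lemma~\ref{lem:Girth}, the group
$\pi_1(\Delta_B,0)$ maps onto $P$.

To accommodate $u_1$ and $u_2$, choose for each line $B$ two sequences of $N$
points of $\Pi$ so that:
\begin{enumerate}
\item[(i)] consecutive terms of a sequence lie on no common line;
\item[(ii)] no unordered pair of points occurs twice as consecutive terms in the
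whole family of $6d$ sequences;
\item[(iii)] the $12d$ first and last terms are distinct, and those of the two
sequences chosen for $B$ do not lie on $B$.
\end{enumerate}
This can be done one term at a time, never using a point that has already been
used at least $d^2/10$ times. That rule excludes at most $60N/d<d^2/2$ points.
Conditions (i)--(iii) exclude at most $3d+(d^2/5+2)+13d$ more, so a choice always
remains.

A sequence $x_1,\dots,x_N$ defines a loop $x_1\bar x_2x_3\cdots\bar x_N$ in
$\Delta$. Form $\Lambda_B$ from $\Delta_B$ by attaching at $0$ two circuits of
length $N$, called \emph{handles}. Map them to $\Delta$ along the two loops chosen
for $B$. Let $\Lambda=\bigsqcup_B\Lambda_B$. Conditions (i)--(iii) give the
following lemma.

\begin{lem}\label{lem:Turns}
The map $\Lambda\to\Delta$ is an immersion. A pair of distinct edges at the vertex
$1$ lifts at no more than one vertex of $\Lambda$. A pair of distinct edges at the
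vertex $0$ lifts at no more than three.\qed
\end{lem}

Extend $\pi_1(\Delta_B,0)\to P$ to a surjection
$\phi_B\colon\pi_1(\Lambda_B,0)\to U$ by sending the handles to $u_1$ and $u_2$.
Define
\[
  G=\pi_1(\Delta,0)\big/
  \bigl\langle\!\bigl\langle\,\ker\phi_B : B\text{ a line}\,
  \bigr\rangle\!\bigr\rangle .
\]
If $U$ is finitely presented, then each $\ker\phi_B$ is finitely normally
generated, and so $G$ is finitely presented.

Let $L_B$ be the cover of $\Lambda_B$ corresponding to $\ker\phi_B$. A circuit in
$L_B$ either contains a lift of a handle or immerses in $\Cayley(P)$. By
Lemma~\ref{lem:Girth}, the girth of $L_B$ is at least $N$.

\subsection{Relative hyperbolicity}
Attach to $\Delta$ the cone on each $\Lambda_B$. Every $2$--cell of the resulting
complex is a triangle whose vertices are $0$, $1$ and a cone point. Make it a
hyperbolic triangle with angles $\pi/2$, $\pi/3$ and $\pi/7$ at these vertices
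respectively. The maps $\phi_B$ define a complex of groups with $U$ at each cone
point and trivial groups elsewhere. Its fundamental group is $G$.

By Lemma~\ref{lem:Turns}, the links at $0$ and $1$ are bipartite graphs of girth at
least $4$ and $6$ respectively. The local development at a cone point has link
$L_B$, of girth at least $14$. Thus the complex of groups is locally CAT($-1$). By
\cite[Theorem~III.$\mathcal C$.4.17]{BH} it is developable, and its development is
a complete CAT($-1$) complex $X$.

The preimage $\Gamma\subset X$ of $\Delta$ is the regular cover of $\Delta$ with
group $G$. The links of the cone points of $X$ are the components of
$\Gamma\times_\Delta\Lambda$, and each is a copy of some $L_B$. Cone points have
stabilizers isomorphic to $U$, and all other points have trivial stabilizers.
Since finite groups fix points of $X$, the group $G$ is torsion-free if $U$ is.
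Let $\PP$ consist of the stabilizers of one cone point from each of the $3d$
orbits.

\begin{prop}\label{prop:RelHyp}
The graph $X^{(1)}$ is hyperbolic and fine. Hence $(G,\PP)$ is relatively
hyperbolic, and the members of $\PP$ are infinite proper subgroups.
\end{prop}

\begin{proof}
The graph is quasi-isometric to $X$, so it is hyperbolic. A circuit of length $n$
bounds a reduced diagram homeomorphic to a disc. Each triangle has area $\pi/42$,
so by the Gauss--Bonnet formula the diagram has at most $42n$ triangles. Each edge
of $X$ lies in finitely many triangles, and therefore in finitely many circuits of
length $n$. This verifies definition (RH-4) of \cite{Hruska}. The members of $\PP$
contain copies of $P$, and distinct members intersect trivially, so they are
infinite and proper.
\end{proof}

\subsection{Property (T)}
The next argument is an instance of the spectral method of \.Zuk,
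Dymara--Januszkiewicz and Ershov--Jaikin-Zapirain \cite{Zuk,DJ,EJ}.

\begin{prop}\label{prop:T}
The group $G$ has property \textup{(T)}.
\end{prop}

\begin{proof}
Let $\pi$ be a unitary representation of $G$ on $\mathcal H$. Fix $x_0\in\Pi$. For
$x\in\Pi$ put $V_x=\pi(x\bar x_0)$ and
\[
  D_x=\begin{pmatrix}1&-V_x\\-V_x^*&1\end{pmatrix},
  \qquad\text{so that}\quad D_x^2=2D_x .
\]
Let $D_B$ be the average of $D_x$ over a line $B$, and $D$ the average over $\Pi$.

Restricting $\pi$ to the image of $\pi_1\Delta_B$ gives a representation $\pi_B$ of
$P$. If $x,y\in B$ have labels $s,s'\in S$, then $V_xV_y^{-1}=\pi_B(ss'^{-1})$.
Hence the average of $V_x$ over $B$ is $\pi_B(\mu)W$ for some unitary $W$. By the
spectral gap, the spectrum of $D_B$ lies in $\{0\}\cup[3/4,2]$. So
$D_B^2\ge\frac34D_B$.

Consider Hilbert space valued functions on $\Pi$, with the uniform probability
measure. Let $E_1,E_2,E_3$ be the operators that average along the three families
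of lines, and let $E_0$ be the mean. The operators $E_i-E_0$ are mutually
orthogonal projections. So for any function $b$,
\[
  \tfrac13\textstyle\sum_{i=1}^3\norm{E_ib}^2\le\norm{E_0b}^2+\tfrac13\norm b^2 .
\]
Take $b(x)=D_xz$ with $z\in\mathcal H\oplus\mathcal H$. The left side is the
average of $\norm{D_Bz}^2$ over all lines, so
\[
  \tfrac34\langle Dz,z\rangle\le\norm{Dz}^2+\tfrac23\langle Dz,z\rangle .
\]
Thus $D^2\ge D/12$, and the spectrum of $D$ misses $(0,1/12)$.

If $\pi$ has almost invariant vectors, then $0$ is in the spectrum of $D$, so it is
an eigenvalue. A nonzero vector $(\xi,\eta)$ in the kernel satisfies $\xi=V_x\eta$
for all $x$. Since $V_{x_0}=1$, the vector $\xi=\eta$ is invariant.
\end{proof}

\section{Relative quasiconvexity of finitely generated subgroups}\label{sec:QC}

Fix a finitely generated subgroup $H\ne G$. We use the following criterion of
Mart\'{\i}nez-Pedroza--Wise.

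\begin{thm}[\cite{MPWFine}]\label{thm:MPW}
Suppose a countable group $G$ acts on a connected, fine, hyperbolic graph with
finite edge stabilizers and finitely many orbits of edges. Suppose $H\le G$
preserves a nonempty, connected, quasi-isometrically embedded subgraph with
finitely many $H$--orbits of edges. Then $H$ is relatively quasiconvex with respect
to the infinite vertex stabilizers, in the sense of \cite{Hruska}.
\end{thm}

As in \cite{McCammondWise,MPWLocal}, we start with a finite graph carrying $H$ and
add shortcuts until none remain. In place of a decreasing perimeter, we use
sparseness to show that the process stops.

\subsection{Counting in the Schreier graph}
Let $\Gamma_H=H\backslash\Gamma$, a connected cover of $\Delta$ of degree greater
than one. Let $\Omega=\Gamma_H\times_\Delta\Lambda$. This is a cover of $\Lambda$,
and it is the quotient by $H$ of the disjoint union of the links of the cone points
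of $X$. For a subgraph $Y\subseteq\Gamma_H$, let $\Omega(Y)$ be its preimage in
$\Omega$.

A \emph{$B$--sheet} is a component of the part of $\Omega$ lying over $\Delta_B$. We
identify it with a component of the preimage of $\Delta_B$ in $\Gamma_H$. The graph
$\Omega$ consists of sheets and lifts of handles. A $B$--sheet is a labelled graph
whose fundamental group contains the kernel of $\pi_1\Delta_B\to P$. Since $P$ is
$\ell$--sparse, there are two possibilities.
\begin{itemize}
\item The sheet is \emph{full}: it maps isomorphically to $\Delta_B$, so it has just
two vertices.
\item The sheet is \emph{thin}: its fundamental group does not map onto $P$, so it
has no $\ell$--branched subgraph.
\end{itemize}

\begin{lem}\label{lem:Edges}
Every finite subgraph $Y\subseteq\Gamma_H$ has at most $6d\abs{V(Y)}$ edges.
\end{lem}

\begin{proof}
We may assume $Y$ is an induced subgraph. For each line $B$, at most $2\abs{V(Y)}$
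edges of $Y$ lie in thin $B$--sheets, by Lemma~\ref{lem:Arcs}(2). A full sheet joins
only one pair of vertices. Applying the same lemma sheet by sheet, we see that at
most $2\abs{V(Y)}$ pairs of vertices of $Y$ are joined by an edge over $B$.

No pair of vertices spans full sheets for three horizontal lines. Otherwise each
vertical sheet through the pair would contain three edges joining it. These form an
$\ell$--branched graph, so all those sheets would be full. Then $\Gamma_H$ would
equal $\Delta$, contrary to $H\ne G$.

Each edge lies in exactly one horizontal sheet. The thin horizontal sheets
contribute at most $2d\abs{V(Y)}$ edges. A pair spanning a full horizontal sheet is
joined by an edge over any fixed vertical line. So there are at most $2\abs{V(Y)}$
such pairs, and each contributes at most $2d$ further edges.
\end{proof}

\begin{lem}[Long paths are rare]\label{lem:Rare}
Let $Y\subseteq\Gamma_H$ be finite. Consider a family of reduced paths in
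$\Omega(Y)$, each of length at least $N/2$, among which no vertex occurs twice as an
interior vertex. Then the family has at most $\abs{V(Y)}/32$ members.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Edges}, every nonempty subgraph of $Y$ has a vertex of degree at
most $12d$. Removing such vertices one at a time, we can orient $Y$ so that at most
$12d$ edges point away from each vertex. Call a pair of distinct edges at a vertex
a \emph{good turn} if at least one of them points away from that vertex. There are
at most $12d\cdot2\abs{E(Y)}\le144d^2\abs{V(Y)}$ good turns.

Of any two consecutive interior vertices of a path in the family, at least one
projects to a good turn. So each path makes at least $N/5$ good turns. By
Lemma~\ref{lem:Turns}, each good turn arises at most three times in the family. The
number of paths is therefore at most $2160d^2\abs{V(Y)}/N\le\abs{V(Y)}/32$.
\end{proof}

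\subsection{Adding shortcuts}

\begin{defn}
A \emph{shortcut} for $Y\subseteq\Gamma_H$ is a reduced path $\alpha$ in $\Omega$ of
length at most $9$, not contained in $\Omega(Y)$, with the following property. There
is a path $\sigma$ in $\Omega(Y)$ with the same endpoints such that
$\alpha\sigma^{-1}$ lifts to a closed path in the link of a cone point of $X$.
\end{defn}

\begin{prop}\label{prop:Closure}
There is a finite connected subgraph $Y\subseteq\Gamma_H$ that has no shortcut and
whose preimage in $\Gamma$ is connected.
\end{prop}

\begin{proof}
Since $H$ is finitely generated, there is a finite connected induced subgraph $Y_0$
with connected preimage. If $Y_i$ has a shortcut $\alpha_i$, let $Y_{i+1}$ be the
subgraph induced on the vertices of $Y_i$ and of the image of $\alpha_i$. Its
preimage is still connected. Suppose the process runs for $t$ steps. Then
\begin{equation}\label{eq:Growth}
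  \abs{V(Y_t)}\le\abs{V(Y_0)}+8t .
\end{equation}
Let $C_i$ be the component of $\Omega(Y_i)$ containing the ends of $\alpha_i$. We
bound separately the number of steps of each of two kinds.

\emph{Steps at which $C_i$ is a tree.}
Let $\sigma_i$ be the reduced path in $C_i$ joining the ends of $\alpha_i$. Then
$\alpha_i\sigma_i^{-1}$ lifts to an essential closed path in some $L_B$. So
$\sigma_i$ has length at least $N-9$. The graph $C_i\cup\alpha_i$ contains a circuit
and lies in $\Omega(Y_j)$ for all $j>i$. Hence the trees $C_i$ arising at different
steps are disjoint. By Lemma~\ref{lem:Rare} there are at most $\abs{V(Y_t)}/32$
steps of this kind.

\emph{Steps at which $C_i$ is not a tree.}
Form $\Omega^*\subseteq\Omega$ by deleting all but two edges from each full sheet,
and put $\Omega_i^*=\Omega^*\cap\Omega(Y_i)$. We claim that each step of this kind
satisfies $\beta(\Omega^*_{i+1})>\beta(\Omega^*_i)$.

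Since $Y_i$ is induced, $C_i^*=C_i\cap\Omega^*$ is connected and contains a circuit.
For the same reason $\alpha_i$ has a vertex outside $\Omega(Y_i)$. Replace $\alpha_i$
by a reduced path in $\Omega^*$ through the same vertices. Take the subpath through
this outside vertex that meets $C_i^*$ exactly at its ends. Add to it a circuit of
$C_i^*$, and shortest paths in $C_i^*$ from its ends to that circuit. The result is a
connected subgraph of $\Omega^*_{i+1}$ that equals its core and has rank at least
two. It has an edge outside $\Omega^*_i$, and deleting that edge lowers
$\beta(\Omega^*_{i+1})$ by one. This proves the claim.

So the number of these steps is at most $\beta(\Omega^*_t)$. The part of
$\Omega^*_t$ in a full sheet has reduced rank zero. Incomplete lifts of handles do
not affect the reduced rank, and each complete lift raises it by at most one. Hence
$\beta(\Omega_t^*)$ is at most the reduced rank of its part in thin sheets plus the
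number of complete lifts of handles. These lifts and the paths given by
Lemma~\ref{lem:Arcs}(2) together form a family as in Lemma~\ref{lem:Rare}. Therefore
$\beta(\Omega_t^*)\le\abs{V(Y_t)}/32$.

Combining the two bounds with \eqref{eq:Growth} gives $t\le\abs{V(Y_0)}/16+t/2$. So
the process stops.
\end{proof}

\subsection{The quasi-isometric embedding}
Let $Y$ be given by Proposition~\ref{prop:Closure}, and let $\tilde Y\subseteq\Gamma$
be its preimage. Let $Z\subseteq X^{(1)}$ consist of $\tilde Y$ and all edges joining
its vertices to cone points. Then $Z$ is connected and $H$--invariant, with finitely
many $H$--orbits of edges.

\begin{prop}\label{prop:QI}
For any vertices $a,b$ of $\tilde Y$ we have
$\dist_Z(a,b)\le6\dist_{X^{(1)}}(a,b)$.
\end{prop}

\begin{proof}
If $L$ is the link of a cone point, let $L(Y)\subseteq L$ be the preimage of
$\Omega(Y)$. Its vertices correspond to the edges of $Z$ at that cone point. Call a
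path in $Z$ from $a$ to $b$ \emph{admissible} if at each passage through a cone point
its two edges lie in the same component of $L(Y)$. Paths in $\tilde Y$ are
admissible.

Let $\gamma$ be a geodesic of $X^{(1)}$ from $a$ to $b$. Choose an admissible path
$\sigma$ and a possibly singular disc diagram $\Sigma\to X$ with boundary path
$\sigma\gamma^{-1}$. Make these choices to minimize first the number of triangles and
then the length of $\sigma$. In particular $\Sigma$ is reduced.

Give the triangles the Euclidean angles $\pi/2$, $\pi/3$ and $\pi/6$, the last at the
cone point. Each interior vertex has total angle at least $2\pi$. By a \emph{block} we
mean a maximal subdiagram homeomorphic to a disc. The Gauss--Bonnet formula says that
the turning angles along the boundary of a block sum to at least $2\pi$.

Let $\sigma'$ be a subpath of $\sigma$ running along the boundary of a block, with no
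cut vertex of $\Sigma$ in its interior. We make three observations.
\begin{enumerate}
\item No edge of $\sigma'$ maps to $\Gamma$. Otherwise we could push that edge across
the adjacent triangle, keeping $\sigma$ admissible. So the vertices of $\sigma'$
alternate between $\Gamma$ and cone points.
\item An interior vertex of $\sigma'$ mapping to $\Gamma$ lies in at least two
triangles, since both of its edges lead to cone points. Its turning angle is at most
$\pi/3$.
\item An interior vertex of $\sigma'$ mapping to a cone point lies in at least ten
triangles. Otherwise these triangles give a reduced path of length at most $9$ in the
link $L$, with ends in one component of $L(Y)$. As $Y$ has no shortcut, this path lies
in $L(Y)$, and we could push $\sigma$ across the triangles. So the turning angle is at
most $-2\pi/3$.
\end{enumerate}
Suppose $\sigma'$ has $j$ cone points in its interior. It follows that $\sigma'$ has
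length at most $2j+2$, and that its interior turning angles sum to at most
$(1-j)\pi/3$.

We claim that $\sigma$ is embedded in $\Sigma$. If not, take a shortest closed subpath.
If it is a backtrack, removing it leaves a shorter admissible path. Otherwise it is
the whole boundary of a block. The turning angles of that block then sum to at most
$\pi+\pi/3<2\pi$, which is impossible.

The geodesic $\gamma$ is also embedded. So $\Sigma$ is a chain of blocks and of edges
common to $\sigma$ and $\gamma$. Each block is bounded by subpaths $\sigma'$ and
$\gamma'$ of these two paths, and
\[
  2\pi\le(1-j)\pi/3+(\abs{\gamma'}+1)\pi .
\]
Thus $j\le3\abs{\gamma'}-2$ and $\abs{\sigma'}\le6\abs{\gamma'}$. Summing along the
chain gives $\abs\sigma\le6\abs\gamma$.
\end{proof}

Every vertex of $Z$ is within distance one of $\tilde Y$, so $Z$ is quasi-isometrically
embedded in $X^{(1)}$. By Theorem~\ref{thm:MPW}, the subgroup $H$ is relatively
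quasiconvex. The same is trivially true of $G$ itself. With
Propositions~\ref{prop:RelHyp} and~\ref{prop:T}, this proves
Theorem~\ref{thm:General}.

\section{Applications}\label{sec:Applications}

It remains to choose the peripheral group in Theorem~\ref{thm:General}.

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
Let $P$ be given by Proposition~\ref{prop:Recursive} for $\ell=2N$. It is finitely
generated and recursively presented. By the embedding theorems of Higman and of
Higman--Neumann--Neumann, it embeds in a finitely presented group $U$ with two
generators \cite[Theorems IV.7.1 and IV.3.1]{LyndonSchupp}. Apply
Theorem~\ref{thm:General}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Howson}]
Let $P$ be given by Proposition~\ref{prop:Cyclic} for $\ell=2N$. Apply
Theorem~\ref{thm:General} with $U=P$ and $u_1=u_2=1$.

Let $H\le G$ be finitely generated, and hence relatively quasiconvex. By
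\cite[Theorem~9.1]{Hruska}, the infinite intersections of $H$ with conjugates of
peripheral subgroups fall into finitely many $H$--conjugacy classes, and $H$ is
hyperbolic relative to representatives of these. Peripheral subgroups of finitely
generated groups are finitely generated \cite{Osin06}. So each such intersection is
either cyclic or an entire conjugate of a peripheral subgroup. In both cases it is
undistorted in that conjugate. By \cite[Theorem~1.4]{Hruska}, the distortion of $H$ is
bounded by the superadditive closure of these distortions. Thus $H$ is undistorted.

Now let $H_1$ and $H_2$ be finitely generated. Their intersection is relatively
quasiconvex by \cite[Theorem~1.2]{Hruska}. It is therefore generated by a finite set
together with finitely many infinite groups of the form $H_1\cap H_2\cap P'$, where
$P'$ is conjugate to a peripheral subgroup. Each $H_i\cap P'$ is cyclic or equal to
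$P'$, so the same is true of $H_1\cap H_2\cap P'$. Hence $H_1\cap H_2$ is finitely
generated.
\end{proof}

\end{document}
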